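\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsthm,mathrsfs,amssymb,tikz-cd}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\sHom}{\mathscr{H}om}
\newcommand{\sEnd}{\mathscr{E}nd}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title[Direct images of the tangent bundle of Quot schemes]
{Direct images of the tangent bundle of some Quot schemes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $E$ be a vector bundle of rank at least two on a smooth projective curve
$C$, and let $\mc Q$ be the Quot scheme of its quotients of length $d$.
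Biswas, Gangopadhyay and Sebastian showed that the direct image of $T_{\mc Q}$
under the Hilbert--Chow map is the secant bundle of the adjoint Atiyah bundle
of $E$, and that the higher direct images vanish. We give a short,
self-contained proof. One Koszul complex reduces the theorem to the case $d=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $C$ be a connected smooth complex projective curve, of any genus $g_C$.
Fix a vector bundle $E$ on $C$ of rank $r\geqslant 2$ and an integer
$d\geqslant 1$. The quotients of $E$ of length $d$ form a smooth projective
variety $\mc Q$ of dimension $rd$. It carries a universal sequence
$$0\lra \mc A\lra E\otimes\mc O_{C\times\mc Q}\lra\mc B\lra 0$$
and a Hilbert--Chow map $\phi:\mc Q\to C^{(d)}$. This note concerns the
cohomology of the tangent bundle $T_{\mc Q}$.

For a line bundle the Quot scheme is $C^{(d)}$, whose deformations were
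studied by Kempf \cite{Kempf} and Fantechi \cite{Fantechi}. In higher rank,
$H^0(\mc Q,T_{\mc Q})$ was found in \cite{BDH} and \cite{G19} under
hypotheses on $E$. All the groups $H^i(\mc Q,T_{\mc Q})$ were then determined
by Biswas, Gangopadhyay and Sebastian \cite{BGS}. For later work on the
deformations of $\mc Q$ and on $T_{\mc Q}$, see \cite{BGS2} and \cite{BSV}.

Write $At(E)$ for the Atiyah bundle of $E$, and put $ad(E)=\sEnd(E)/\mc O_C$
and $at(E)=At(E)/\mc O_C$. Let $\Sigma\subset C\times C^{(d)}$ be the
universal divisor. The secant bundle $Sec^d(G)$ of a vector bundle $G$ on $C$
is obtained by pulling $G$ back to $\Sigma$ and taking the direct image on
$C^{(d)}$. We give a new proof of the main theorem of \cite{BGS} (see Theorem
\ref{main}).

\begin{theorem}[{\cite[Theorem 1.1]{BGS}}]\label{thm1}
With the above notation,
\begin{enumerate}
\item $\phi_*T_{\mc Q}\cong Sec^d(at(E))$, and
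\item $R^i\phi_*T_{\mc Q}=0$ for every $i>0$.
\end{enumerate}
\end{theorem}

The finer form of this result, \cite[Theorem 9.9(1)]{BGS}, is recovered in
Corollary \ref{cor-End}. The other two theorems stated in the introduction of
\cite{BGS} follow as well (see Section \ref{sec-cohomology}).

\begin{theorem}\label{thm2}
Put $\Lambda^j=\bigwedge^jH^1(C,\mc O_C)$ for $0\leqslant j\leqslant d-1$, and
$\Lambda^j=0$ for all other $j$. Then for every $i$,
$$H^i(\mc Q,T_{\mc Q})\cong \bigl(H^0(C,at(E))\otimes\Lambda^i\bigr)\oplus
\bigl(H^1(C,at(E))\otimes\Lambda^{i-1}\bigr).$$
\end{theorem}

\begin{theorem}\label{thm3}
If $d\geqslant2$ and $g_C\geqslant 2$, then
$H^1(C\times\mc Q,\sEnd(\mc A))\cong H^1(C\times\mc Q,\mc O_{C\times\mc Q})$.
\end{theorem}

The only earlier proof of Theorem \ref{thm1} that we know is that of
\cite{BGS}, surveyed in \cite{BGS3}. It computes the cohomology of
$\sEnd(\mc A)$ on resolutions of the singular fibers of $\phi$. This requires
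the flatness of $\phi$ and the normality of its fibers \cite{GS}, the
Grauert--Riemenschneider theorem, a non-splitting theorem of Narasimhan and
Ramanan, and a comparison of several forms of the Atiyah sequence. None of
these is needed here, and no result of \cite{BGS} or \cite{GS} is assumed.

Our argument is as follows. The bundle $T_{\mc Q}$ is the direct image of
$\mc A^\vee\otimes\mc B$. Let $Y$ be the variety of chains
$A\subset E'\subset E$ in which $E/E'$ has length one and $E/A$ has length
$d$. The sheaf $\mc B$ is the direct image of the line bundle $L=E/E'$ on $Y$.
So $T_{\mc Q}$ is the direct image of $A_x^\vee\otimes L$, where $x$ is the
support of $E/E'$. Now $Y$ is also the relative Quot scheme of $E'$ over
$\mb P(E)$, and $L$ comes from $\mb P(E)$. Taking the direct image on
$\mb P(E)\times C^{(d-1)}$ simply replaces $A_x^\vee$ by $(E'_x)^\vee$. The
result, $(E'_x)^\vee\otimes L$, is the tangent bundle of $\mb P(E)$, and its
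direct image on $C$ is $at(E)$.

Several ingredients have appeared before. Nested Quot schemes are described as
zero loci in projective bundles, and direct images from such loci are computed
by Koszul complexes, in Marian--Negu\c{t} \cite[\S2]{MN}. The technique goes
back to Kempf, and Lemma \ref{koszul} is an instance of it. Proposition
\ref{dual} is a version in families of \cite[Corollary 9.1 and Proposition
9.2(2),(3)]{BGS}. As in that paper, it ultimately comes from the acyclicity of
$\mc O(-1)$ on $\mb P^{r-1}$. Formula \eqref{bc} is a one-step analogue of
Krug's passage to the full flag scheme \cite[\S4]{Krug}, which he derives from
the results of \cite{BGS} and \cite{GS} on the fibers of $\phi$. What we have
not found elsewhere is the reduction of $\mc A^\vee\otimes\mc B$ to the case
$d=1$ described above.

Section 2 fixes notation. Section 3 introduces $Y$ and contains the Koszul
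computation, which is applied in Section 4 to the dual of the universal
kernel. Section 5 treats the case $d=1$. The theorems are proved in Section 6.

\section{Relative Quot schemes}

Pullbacks of vector bundles along evident maps are usually omitted from the
notation. We write $Rf_*F=G$ to mean that $f_*F\cong G$ and $R^if_*F=0$ for
all $i>0$. In that case $R^i(g\circ f)_*F\cong R^ig_*G$ for any $g$, by the
Leray spectral sequence. Such statements are preserved by flat base change,
and by tensoring with a vector bundle on the target.

Projective bundles parametrize quotients of rank one. If $\pi$ is the
projection of $\mb P(V)$, with $V$ of rank $r$, then
\begin{equation}\label{proj}
R\pi_*\mc O=\mc O,\qquad R\pi_*\mc O(1)=V,\qquad R\pi_*\mc O(-j)=0\quad(0<j<r).
\end{equation}
The only non-zero direct image of $\mc O(-r)$ is
$R^{r-1}\pi_*\mc O(-r)=\det V^\vee$ \cite[III, Exercise 8.4]{Ha}.

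Let $X$ be a smooth projective variety and $V$ a vector bundle of rank
$r\geqslant2$ on $C\times X$. For $n\geqslant 0$, let $Q=Q(V,n)\to X$ be the
relative Quot scheme of quotients of length $n$. Its universal sequence on
$C\times Q$ is written
$$0\lra A\lra V\lra B\lra 0 .$$
The kernel $A$ is a vector bundle of rank $r$, and the sequence stays exact
after any base change. We recall three standard facts.

\smallskip
\noindent\textbf{Smoothness.} For a quotient $F$ of length $n$ with kernel
$K$, we have $\dim{\rm Hom}(K,F)=rn$ and
${\rm Ext}^1(K,F)=H^1(C,K^\vee\otimes F)=0$. By the deformation theory of
quotients (\cite[\S4.4]{Sern}, \cite[\S2.2]{HL}), $Q$ is therefore smooth over
$X$ of pure relative dimension $rn$. Its relative tangent bundle is the direct
image of $\sHom(A,B)$ under $C\times Q\to Q$.

\smallskip
\noindent\textbf{The Hilbert--Chow map.} The zero scheme $Z\subset C\times Q$
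of $\det A\to\det V$ is a relative effective divisor of degree $n$ over $Q$.
It is classified by a map $Q\to C^{(n)}$, and together with $Q\to X$ this
gives
$$\phi:Q\lra X\times C^{(n)} .$$
For $n\geqslant1$, the map $(x,D)\mapsto(x,x+D)$ identifies
$C\times C^{(n-1)}$ with the universal divisor in $C\times C^{(n)}$. Hence $Z$
is the fiber product of $\phi$ and the finite, faithfully flat map
$$\sigma:C\times X\times C^{(n-1)}\lra X\times C^{(n)},\qquad
(x,t,D)\longmapsto(t,x+D).$$

\smallskip
\noindent\textbf{Length one.} A flat family of sheaves of length one,
parametrized by a scheme $S$, is a line bundle on the graph of a map $S\to C$.
So $Q(V,1)$ is the projective bundle $\pi:P=\mb P(V)\to C\times X$. Let
$x:P\to C$ be the first component of $\pi$, let $\gamma:P\to C\times P$ be the
graph of $x$, and put $L=\mc O_P(1)$. The universal sequence on $C\times P$ is
\begin{equation}\label{one}
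0\lra V'\lra V\lra\gamma_*L\lra0 .
\end{equation}

\smallskip
Finally, suppose that $c:X\to C$ is a morphism, $S$ is an $X$-scheme and $G$
is a vector bundle on $C\times S$. We write $G_c$ for the vector bundle on $S$
obtained by restricting $G$ to the graph of $S\to X\xrightarrow{c}C$.

\section{A nested Quot scheme}\label{sec-nested}

Let $n\geqslant1$. The kernel $V'$ in \eqref{one} is a vector bundle of rank
$r$ on $C\times P$, so we may form
$$Y:=Q(V',n-1),\qquad \phi':Y\lra P\times C^{(n-1)} .$$
Let $A'\subset V'$ be the universal kernel on $C\times Y$. The sheaf $V/A'$ is
an extension of $\gamma_*L$ by $V'/A'$, so it is flat over $Y$ of length $n$.
It defines a map $f:Y\to Q$ under which $A$ pulls back to $A'$. Put
$$\rho:=(x,f):Y\lra C\times Q .$$

The determinant of $A'\to V$ is the product of the determinants of $A'\to V'$
and $V'\to V$. So the pullback of $Z$ to $C\times Y$ is the sum of the divisor
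classified by $\phi'$ and the graph of $x$. Thus $\rho$ factors through $Z$,
and we have a commutative diagram
\begin{equation}\label{diagram}
\begin{tikzcd}
Y\ar[r,"\rho"]\ar[d,"\phi'"'] & Z\ar[r]\ar[d] & Q\ar[d,"\phi"]\\
P\times C^{(n-1)}\ar[r,"\overline\pi"] & C\times X\times C^{(n-1)}\ar[r,"\sigma"]
& X\times C^{(n)}
\end{tikzcd}
\end{equation}
where $\overline\pi=\pi\times{\rm Id}$. The right square is Cartesian.

\begin{lemma}\label{koszul}
We have $R\rho_*L=B$ and $R\rho_*\mc O_Y=\mc O_Z$. The isomorphisms are induced
by the natural maps $V\to\rho_*L$ and $\mc O_{C\times Q}\to\rho_*\mc O_Y$.
\end{lemma}

\begin{proof}
Let $\varpi:P\times_XQ\to C\times Q$ be the projective bundle of $V$. A point
of $P\times_XQ$ with values in a scheme is a pair of subsheaves $V',A\subset V$
with flat quotients of lengths $1$ and $n$. If $A\subset V'$, then $V'/A$ is
flat of length $n-1$, being the kernel of $V/A\to V/V'$. So $Y$ is the closed
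subscheme of $P\times_XQ$ where $A\subset V'$. In other words, it is the zero
scheme of the composition
$$\varpi^*A\lra\varpi^*V\lra L,$$
and $\rho=\varpi|_Y$.

The scheme $P\times_XQ$ is smooth of dimension $\dim X+r+rn$, while $Y$ has
pure dimension $\dim X+r+r(n-1)$. The codimension of $Y$ equals the rank of
$A$. Hence the Koszul complex
$$0\lra{\textstyle\bigwedge^r}A\otimes L^{-r}\lra\cdots\lra A\otimes L^{-1}
\lra\mc O\lra\mc O_Y\lra0$$
is exact. For each $m$ it gives a spectral sequence
$$E_1^{-j,i}={\textstyle\bigwedge^j}A\otimes R^i\varpi_*L^{m-j}
\ \Longrightarrow\ R^{i-j}\rho_*L^m\qquad(0\leqslant j\leqslant r).$$

Take $m=1$. By \eqref{proj}, the only non-zero terms are $E_1^{-1,0}=A$ and
$E_1^{0,0}=V$. The differential between them is the inclusion, so
$R\rho_*L=B$.

Take $m=0$. The only non-zero terms are $E_1^{0,0}=\mc O$ and
$E_1^{-r,r-1}=\det A\otimes\det V^\vee\cong\mc O(-Z)$. They lie in total
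degrees $0$ and $-1$, and $R^{-1}\rho_*=0$. Hence $R^i\rho_*\mc O_Y=0$ for
$i>0$, and $\mc O\to\rho_*\mc O_Y$ is surjective with kernel
$J\cong\mc O(-Z)$. Since $\rho$ factors through $Z$, the ideal of $Z$ is
contained in $J$. This inclusion is an injective map between isomorphic line
bundles on the projective scheme $C\times Q$, so it is an equality.
\end{proof}

Let $G$ be a vector bundle on $Q$. The lemma gives $R\rho_*f^*G=G|_Z$. By flat
base change in the right square of \eqref{diagram}, pullback therefore induces
isomorphisms
\begin{equation}\label{bc}
\sigma^*R^i\phi_*G\ \xrightarrow{\ \sim\ }\ R^i(\overline\pi\circ\phi')_*f^*G
\qquad(i\geqslant0).
\end{equation}

\section{The dual of the universal kernel}

\begin{proposition}\label{dual}
For all $X$, $V$ and $n\geqslant0$ as above, and every morphism $c:X\to C$,
$$R\phi_*A_c^\vee=V_c^\vee\qquad\text{and}\qquad R\phi_*\mc O_Q=\mc O$$
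on $X\times C^{(n)}$. The first isomorphism is induced by the dual of the
inclusion $A\subset V$.
\end{proposition}

\begin{proof}
We begin with the case of length one, that is,
\begin{equation}\label{dual-one}
R\pi_*(V'_c)^\vee=V_c^\vee .
\end{equation}
The normal bundle of $\gamma$ is $x^*T_C$, so dualizing \eqref{one} gives
$$0\lra V^\vee\lra (V')^\vee\lra\gamma_*(L^{-1}\otimes x^*T_C)\lra0 .$$
In $C\times P$, the graph of $c$ meets the graph of $x$ along the divisor
$H=\{x=c\}$ of $P$. This divisor is the inverse image under $\pi$ of the graph
of $c$ in $C\times X$, so it is the projective bundle $\mb P(V_c)$ over $X$.
Restricting to the graph of $c$, we get
$$0\lra V_c^\vee\lra(V'_c)^\vee\lra(L^{-1}\otimes x^*T_C)|_H\lra0 .$$
The first map is injective because it is a map of vector bundles which is
invertible outside $H$. As $r\geqslant2$, all direct images of the last term
under $\pi$ vanish, by \eqref{proj}. This proves \eqref{dual-one}.

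Now we use induction on $n$, for all $(X,V,c)$ at once. For $n=0$ we have
$Q=X$ and $A=V$, and there is nothing to prove. Let $n\geqslant1$, and note
that $f^*A_c=A'_c$. The induction hypothesis for $V'$ on $C\times P$, and
\eqref{dual-one}, give respectively
$$R\phi'_*(A'_c)^\vee=(V'_c)^\vee\qquad\text{and}\qquad
R\overline\pi_*(V'_c)^\vee=V_c^\vee .$$
These isomorphisms are induced by the inclusions $A'\subset V'\subset V$. By
\eqref{bc}, it follows that $\sigma^*R^i\phi_*A_c^\vee=0$ for $i>0$, and that
the map $V_c^\vee\to\phi_*A_c^\vee$ becomes an isomorphism after applying
$\sigma^*$. Since $\sigma$ is faithfully flat, the first assertion follows.
The second follows by the same induction, with $R\pi_*\mc O_P=\mc O$ in place
of \eqref{dual-one}.
\end{proof}

\section{The Atiyah sequence}

From now on $X$ is a point and $V=E$, unless stated otherwise. Thus
$P=\mb P(E)$ and $x=\pi$. We write $E'$ for the kernel $V'$ in \eqref{one}.

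We regard the Atiyah bundle $At(E)$ of \cite{Atiyah} as the sheaf of
$\mb C$-linear maps $\partial:E\to E$ satisfying
\begin{equation}\label{leibniz}
\partial(he)=h\,\partial(e)+\xi(h)\,e\qquad(h\in\mc O_C,\ e\in E)
\end{equation}
for some vector field $\xi$, the symbol of $\partial$. This is the usual
description: an invariant vector field on the frame bundle acts on the
sections of $E$ by differentiation. The symbol gives an exact sequence
\begin{equation}\label{atiyah}
0\lra ad(E)\lra at(E)\lra T_C\lra0 .
\end{equation}

Let $S$ be a scheme, and let $A\subset E$ be a subsheaf on $C\times S$ with
quotient flat over $S$. A local section $\partial$ of $At(E)$ acts
$\mc O_S$-linearly on the pullback of $E$. By \eqref{leibniz}, the composition
$$\kappa(\partial):\ A\lra E\xrightarrow{\ \partial\ }E\lra E/A$$
is $\mc O_{C\times S}$-linear, and it is zero for $\partial\in\mc O_C$. We
obtain a homomorphism $\kappa:at(E)\to\sHom(A,E/A)$ on $C\times S$, compatible
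with base change in $S$.

Take $S=P$ and $A=E'$. Then $\sHom(E',\gamma_*L)=\gamma_*N$, where
$$N:=(E'_x)^\vee\otimes L .$$
So $\kappa$ gives a map $at(E)\to\pi_*N$.

\begin{lemma}\label{d=1}
This map is an isomorphism, and $R^i\pi_*N=0$ for $i>0$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $\gamma(P)$ in $C\times P$, and let $K$ be the kernel
of $\pi^*E\to L$. Differentiation along $C$ identifies $I/I^2$ with
$\pi^*\Omega_C$. The filtration $IE'\subset IE\subset E'$ gives an exact
sequence of vector bundles on $P$,
$$0\lra\pi^*\Omega_C\otimes L\lra E'_x\lra K\lra0 .$$
Its first map is $dh\otimes\overline e\mapsto he$, where $h\in I$ and
$\overline e$ is the image of $e\in E$ in $L$. Applying $\sHom(-,L)$, we get
$$0\lra\sHom(K,L)\lra N\lra\pi^*T_C\lra0 .$$
The Euler sequence $0\to\mc O_P\to\sHom(E,L)\to\sHom(K,L)\to0$ and
\eqref{proj} show that $R\pi_*\sHom(K,L)=ad(E)$. Hence $R^i\pi_*N=0$ for
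$i>0$, and there is an exact sequence
\begin{equation}\label{piN}
0\lra ad(E)\lra\pi_*N\lra T_C\lra0 .
\end{equation}
Here $u\in\sEnd(E)$ is sent to the composition
$K\subset E\xrightarrow{u}E\to L$, which is $\kappa(u)$. If $\partial$ has
symbol $\xi$, then \eqref{leibniz} gives
$\kappa(\partial)(he)=\xi(h)\overline e$ for $h\in I$. So $\kappa(\partial)$
maps to $\xi$ in \eqref{piN}. Thus $\kappa$ is a map from \eqref{atiyah} to
\eqref{piN} which is the identity at both ends, and it is an isomorphism.
\end{proof}

\section{On the tangent bundle of $\mc Q$}

\subsection{Notation}

We take $n=d$ in Section \ref{sec-nested}, so that $Q=\mc Q$, $A=\mc A$ and
$B=\mc B$. Let $p_2:C\times\mc Q\to\mc Q$ and
$q_2:C\times C^{(d)}\to C^{(d)}$ be the projections, and put
$$\Phi:={\rm Id}_C\times\phi:C\times\mc Q\lra C\times C^{(d)} .$$
Let $\iota:C\times C^{(d-1)}\to C\times C^{(d)}$ be the closed embedding with
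image $\Sigma$. The left square of \eqref{diagram} says that
\begin{equation}\label{square}
\Phi\circ\rho=\iota\circ\overline\pi\circ\phi' .
\end{equation}

\subsection{Direct images of $T_{\mc Q}$}

\begin{theorem}\label{main}\mbox{}
\begin{enumerate}
\item The map $\kappa$ induces an isomorphism
$at(E)|_\Sigma\to\Phi_*\sHom(\mc A,\mc B)$, and $R^i\Phi_*\sHom(\mc A,\mc B)=0$
for $i>0$.
\item $\phi_*T_{\mc Q}\cong Sec^d(at(E))$.
\item $R^i\phi_*T_{\mc Q}=0$ for $i>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the vector bundle
$$M:=\rho^*\mc A^\vee\otimes L=(A'_x)^\vee\otimes L$$
on $Y$. Lemma \ref{koszul} and the projection formula give
\begin{equation}\label{s1}
R\rho_*M=\sHom(\mc A,\mc B).
\end{equation}
Apply Proposition \ref{dual} with $(X,V,n,c)=(P,E',d-1,x)$. Since $L$ comes
from $P$, we get
\begin{equation}\label{s2}
R\phi'_*M=(E'_x)^\vee\otimes L=N\qquad\text{on }P\times C^{(d-1)}.
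\end{equation}
Lemma \ref{d=1} and flat base change give
\begin{equation}\label{s3}
R\overline\pi_*N=at(E)\qquad\text{on }C\times C^{(d-1)}.
\end{equation}
In view of \eqref{square}, these three formulas yield
$$R\Phi_*\sHom(\mc A,\mc B)=\iota_*at(E)=at(E)|_\Sigma .$$

To identify this isomorphism, view sections of $M$ as maps $A'\to\gamma_*L$ on
$C\times Y$, and let $\partial$ be a local section of $At(E)$. Under
\eqref{s3} and \eqref{s2}, $\partial$ corresponds to
$$A'\subset E'\subset E\xrightarrow{\ \partial\ }E\lra\gamma_*L .$$
Under \eqref{s1}, the section $\kappa(\partial)$ of $\sHom(\mc A,\mc B)$
corresponds to
$$A'\subset E\xrightarrow{\ \partial\ }E\lra E/A'\lra\gamma_*L .$$
These are the same map. As such sections $\partial$ generate $at(E)|_\Sigma$,
this proves (1).

The supports of $\sHom(\mc A,\mc B)$ and of $at(E)|_\Sigma$ are finite over
$\mc Q$ and $C^{(d)}$ respectively. Hence
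$$Rp_{2*}\sHom(\mc A,\mc B)=T_{\mc Q},\qquad
Rq_{2*}\bigl(at(E)|_\Sigma\bigr)=Sec^d(at(E)).$$
Since $\phi\circ p_2=q_2\circ\Phi$, statements (2) and (3) follow from (1).
\end{proof}

This completes the proof of Theorem \ref{thm1}.

\begin{remark}
Nothing so far depends on the characteristic, so Theorem \ref{main} holds over
every algebraically closed field. The hypothesis $r\geqslant2$ is essential in
\eqref{dual-one}.
\end{remark}

\subsection{Direct images of $\sEnd(\mc A)$}

In \cite{BGS} these direct images are computed first and used to prove Theorem
\ref{thm1}. Here they are a consequence of it.

Let $At_C(\mc A)$ be the sheaf of $\mc O_{\mc Q}$-linear maps $\mc A\to\mc A$
that satisfy the Leibniz rule for some vector field along $C$. There are exact
sequences on $C\times\mc Q$,
\begin{gather}
0\lra\sEnd(\mc A)\lra\sHom(\mc A,E)\lra\sHom(\mc A,\mc B)\lra0,\label{e1}\\
0\lra\sEnd(\mc A)\lra At_C(\mc A)\lra T_C\lra0 .\label{e2}
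\end{gather}
Denote their connecting maps under $\Phi_*$ by $\delta$ and $\tau$
respectively. Proposition \ref{dual}, with $X=C$, the constant family $V=E$
and $c={\rm Id}_C$, gives
\begin{equation}\label{Phi}
R\Phi_*\mc A^\vee=E^\vee,\qquad R\Phi_*\mc O=\mc O .
\end{equation}
In particular $R^1\Phi_*\sEnd(\mc A)=R^1\Phi_*ad(\mc A)$, where
$ad(\mc A)=\sEnd(\mc A)/\mc O$.

\begin{corollary}\label{cor-End}
We have $\Phi_*\sEnd(\mc A)\cong\mc O\oplus ad(E)(-\Sigma)$ and
$R^i\Phi_*\sEnd(\mc A)=0$ for $i\geqslant2$. Moreover, there is a diagram
$$\begin{tikzcd}[column sep=small]
0\ar[r]& ad(E)|_\Sigma\ar[r]\ar[d,equal]& at(E)|_\Sigma\ar[r]\ar[d,"\kappa"]
& T_C|_\Sigma\ar[r]\ar[d,"\tau"]&0\\
0\ar[r]& ad(E)|_\Sigma\ar[r]&\Phi_*\sHom(\mc A,\mc B)\ar[r,"\delta"]
& R^1\Phi_*ad(\mc A)\ar[r]&0
\end{tikzcd}$$
whose rows are exact and whose vertical arrows are isomorphisms. The left
square commutes, and the right square commutes up to sign.
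\end{corollary}

\begin{proof}
By \eqref{Phi} we have $R\Phi_*\sHom(\mc A,E)=\sEnd(E)$. So Theorem
\ref{main}(1) and \eqref{e1} give the vanishing for $i\geqslant 2$, together
with an exact sequence
$$0\to\Phi_*\sEnd(\mc A)\to\sEnd(E)\to\Phi_*\sHom(\mc A,\mc B)
\xrightarrow{\delta}R^1\Phi_*ad(\mc A)\to0 .$$
The middle map is the restriction of $\kappa$. By Theorem \ref{main}(1), it is
identified with the composition
$\sEnd(E)\to ad(E)|_\Sigma\hookrightarrow at(E)|_\Sigma$. Its kernel is
$\mc O\oplus ad(E)(-\Sigma)$, because the trace splits $\sEnd(E)$ as
$\mc O\oplus ad(E)$. We also obtain the bottom row of the diagram and the left
square.

Let $\partial$ be a local section of $At(E)$ with symbol $\xi$. On the members
of an open cover, lift $\xi$ to sections $\partial_a$ of $At_C(\mc A)$. Then
$\tau(\xi)$ is the class of the cocycle $\partial_b-\partial_a$. On the other
hand, $\partial|_{\mc A}-\partial_a$ is an $\mc O$-linear map $\mc A\to E$
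lifting $\kappa(\partial)$. So $\delta\kappa(\partial)$ is the class of
$\partial_a-\partial_b$, and $\tau(\xi)=-\delta\kappa(\partial)$. It follows
that $\tau$ factors through $T_C|_\Sigma$ and induces an isomorphism.
\end{proof}

\subsection{Computation of cohomologies}\label{sec-cohomology}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Theorem \ref{main}, $H^i(\mc Q,T_{\mc Q})$ is the $i$-th cohomology of the
pullback of $at(E)$ to $\Sigma\cong C\times C^{(d-1)}$. We have
$H^j(C^{(d-1)},\mc O)\cong\Lambda^j$ for all $j$ \cite[(11.1)]{Macdonald}. Now
apply the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Since $g_C\geqslant2$, the sheaf $R^1\Phi_*\sEnd(\mc A)\cong T_C|_\Sigma$ has
no non-zero global sections. By Corollary \ref{cor-End} and the Leray spectral
sequence,
$$H^1(C\times\mc Q,\sEnd(\mc A))\cong H^1(C\times C^{(d)},\mc O)\oplus
H^1(C\times C^{(d)},G),$$
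where $G=ad(E)(-\Sigma)$. The first summand is $H^1(C\times\mc Q,\mc O)$, by
\eqref{Phi}.

Let $\nu:C\times C^d\to C\times C^{(d)}$ be the quotient map. The restriction
of $\nu^*G$ to $\{x\}\times C^d$ is a direct sum of copies of
$\mc O_C(-x)^{\boxtimes d}$, which has no cohomology in degrees less than $d$.
By cohomology and base change, the direct images of $\nu^*G$ on $C$ vanish in
these degrees. As $d\geqslant2$, we get $H^1(C\times C^d,\nu^*G)=0$. Since $G$
is a direct summand of $\nu_*\nu^*G$, the second summand above is zero.
\end{proof}

\end{document}
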